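# A short proof of the Guzman–Shalen bounds on hyperbolic volume and mod 2 homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzman and Shalen proved that a closed orientable hyperbolic 3-manifold of volume at most 3.69 has first mod 2 Betti number at most 7. We give a short proof that needs no computer calculation and replaces 3.69 by 4.65. The main step is proved from first principles: if the fundamental group is $k$-free, then the volume is at least that of a hyperbolic ball of diameter $\log(2k-1)$.

## 1. Introduction

Throughout, $M=\mathbb H^3/\Gamma$ is a closed orientable hyperbolic 3-manifold. The *rank* of a group is the least size of a generating set. A group is *$k$-free* if all its subgroups of rank at most $k$ are free. Put
$$Q(d)=\frac1{1+e^d},\qquad B(r)=\pi(\sinh 2r-2r),$$
so that $B(r)$ is the volume of a ball of radius $r$ in $\mathbb H^3$.

### Known results

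Culler and Shalen [CS3] proved that $\operatorname{vol}M\le 3.44$ implies $\dim H_1(M;\mathbb F_2)\le7$. The main theorem of Guzman and Shalen [GS] is the improvement
$$\operatorname{vol}M\le 3.69\quad\Longrightarrow\quad \dim H_1(M;\mathbb F_2)\le 7 .$$
They also proved the following:

- if $\operatorname{vol}M\le3.77$, then $\dim H_1(M;\mathbb F_2)\le10$;
- if $\Gamma$ is 4-free, then $\operatorname{vol}M>3.57$;
- if $\Gamma$ is 5-free, then $\operatorname{vol}M>3.77$.

I know of no later improvement of these bounds and of no other proof; see [DS2] for a recent account. For large $k$, the rank bound of [GS2] shows that $k$-freeness implies $\operatorname{vol}M>k/167.79$.

### New results

**Theorem 1.** *If $\Gamma$ is $k$-free, where $k\ge2$, then*
$$\operatorname{vol}M\ \ge\ B\big(\tfrac12\log(2k-1)\big)=\pi\Big(\frac{2k(k-1)}{2k-1}-\log(2k-1)\Big).$$
*In particular, $\operatorname{vol}M>4.65$ if $\Gamma$ is 4-free, and $\operatorname{vol}M>7.05$ if $\Gamma$ is 5-free.*

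**Theorem 2.** *If $\operatorname{vol}M\le4.65$, then $\dim H_1(M;\mathbb F_2)\le7$. If $\operatorname{vol}M\le6.45$, then $\dim H_1(M;\mathbb F_2)\le10$.*

These theorems contain all four results of [GS] stated above.

### What is simpler

Almost all the work in [GS] concerns the case where $\Gamma$ is 4-free. It has four stages.

1. It starts from the $\log(2k-1)$ theorem [ACCS, ACS], whose proof uses Patterson–Sullivan measures, tameness, and the deformation theory of Kleinian groups.
2. It finds a special point of $M$, using nerves of coverings, a closure operation on subgroups, a theorem of Kent and Louder–McReynolds, and an action on a tree.
3. It estimates volume by a case analysis involving sphere packings, tubes and Margulis numbers. This ends in over a million numerical evaluations.
4. It uses Dehn drilling to pass from 3.57 to 3.69.

Sections 2–4 below replace all four stages and use only textbook results. The key is a lower bound for the visual size at infinity of the Dirichlet domain of a free factor (Lemma 5). Its proof is a few lines long, and it contains the $\log(2k-1)$ theorem as a special case. Integrating this bound in polar coordinates about an *arbitrary* point gives Theorem 1.

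The case where $\Gamma$ is not $k$-free is handled in Section 5. It is a short deduction from published results on incompressible surfaces, the same ones that [GS] cites for this case. I claim no novelty for that step.

Section 6 is not needed for Theorems 1 and 2. It gives a short proof of a stronger form of the intermediate "central result" of [GS], so that this result is recovered too.

## 2. Visual measure

Let $G=\mathrm{PSL}_2(\mathbb C)$ and $S^2=\partial\mathbb H^3$. Fix any point $o\in\mathbb H^3$, and write $|g|=\operatorname{dist}(o,go)$.

For $y\in\mathbb H^3$, let $\nu_y$ be the visual probability measure on $S^2$ seen from $y$, so that $g_*\nu_y=\nu_{gy}$. Put $\nu=\nu_o$. The density $K_y=d\nu_y/d\nu$ is the Poisson kernel
$$K_y(\xi)=(\cosh d-\sinh d\,\cos\theta)^{-2},$$
where $d=\operatorname{dist}(o,y)$ and $\theta$ is the angle at $o$ between $y$ and $\xi$. The chain rule gives
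$$K_{gy}(g\xi)=K_y(\xi)\,K_{go}(g\xi).\tag{1}$$

**Lemma 3.** *Let $d=\operatorname{dist}(o,y)>0$.*

*(a) $\int\min(1,K_y)\,d\nu=2Q(d)$.*

*(b) If $K_y(\xi)\le1$, then every point of the ray $[o,\xi)$ is strictly closer to $o$ than to $y$.*

*Proof.* Under $\nu$, the variable $u=\cos\theta$ is uniform on $[-1,1]$. We have $K_y\le1$ exactly when $u\le t:=(\cosh d-1)/\sinh d$. So the integral in (a) equals
$$\frac{1-t}2+\frac12\int_{-1}^{t}\frac{du}{(\cosh d-u\sinh d)^2}=Q(d)+\frac{1-e^{-d}}{2\sinh d}=2Q(d).$$
For (b), let $z$ be the point of the ray at distance $r$ from $o$. Since $u\le t$, the law of cosines gives
$$\cosh\operatorname{dist}(z,y)=\cosh r\cosh d-u\sinh r\sinh d\ \ge\ \cosh r+(\cosh d-1)e^{-r}>\cosh r.\qquad\blacksquare$$

## 3. The key inequality

Let $A\le G$ be a subgroup. Call $x_1,\dots,x_m\in G$ *free over $A$* if they have infinite order and
$$\langle A,x_1,\dots,x_m\rangle=A*\langle x_1\rangle*\cdots*\langle x_m\rangle .$$
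They are then also free over every subgroup of $A$.

In this section, assume that $x_1,\dots,x_m$ are free over $A$ and that $F=\langle A,x_1,\dots,x_m\rangle$ is discrete. Put $X=\{x_1^{\pm1},\dots,x_m^{\pm1}\}$.

The idea of bounding displacements by a paradoxical decomposition of the area measure is due to Culler and Shalen [CS1]. Here we obtain such a decomposition by the fixed-point argument behind Furstenberg's boundary maps (see [Z, §4.3]).

**Lemma 4.** *There are measurable functions $f_x:S^2\to[0,1]$, for $x\in X$, such that for almost every $\xi$,*
$$f_{x^{-1}}(\xi)+f_x(x\xi)=1\quad\text{for all }x\in X,\tag{2}$$
$$\sum_{a\in A}\ \sum_{x\in X}f_x(a\xi)\le1.\tag{3}$$

*Proof.* Conditions (2) and (3) make sense on any space with a left $F$-action. We solve them first on $F$, then on $G$, and then on $S^2$.

*On $F$.* Each element is represented by a unique reduced word in the alphabet $X\cup(A\setminus\{1\})$. Here "reduced" means that no two adjacent letters both lie in $A$ or are inverse to each other. Let $f_x$ be the indicator function of the set of words beginning with $x$. The element $xw$ begins with $x$ exactly when $w$ does not begin with $x^{-1}$, which gives (2). Each coset $Aw$ contains exactly one word that does not begin with a letter of $A$, which gives (3).

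*On $G$.* Since $F$ is discrete, there is a Borel set $T\subset G$ meeting each coset $Fg$ exactly once. Put $f_x(wt)=f_x(w)$ for $w\in F$ and $t\in T$. This is a solution on $G$.

*On $S^2$.* Let $\mathcal C\subset L^\infty(G)^X$ be the set of tuples of $[0,1]$-valued functions that satisfy (2) and (3) Haar-almost everywhere. It is convex, and nonempty by the previous step. Condition (3) can be tested on finite partial sums, so $\mathcal C$ is weak-$*$ closed and hence weak-$*$ compact. Right translations of $G$ commute with the left action of $F$, so they act on $\mathcal C$ by weak-$*$ continuous affine maps.

The Markov–Kakutani theorem says that commuting continuous affine self-maps of a nonempty compact convex set have a common fixed point. So the abelian group $\{z\mapsto z+\beta\}$ has a nonempty fixed set in $\mathcal C$, which is again compact and convex. The abelian group $\{z\mapsto\alpha z\}$ normalizes the first group, so it preserves this set and fixes a point of it.

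We have found a tuple in $\mathcal C$ that is right-invariant under $P=\{z\mapsto\alpha z+\beta\}$, the stabilizer of $\infty$. By Fubini's theorem, its functions are essentially constant on almost every coset $gP$. They therefore descend to a solution on $G/P=S^2$. $\blacksquare$

Define
$$\Delta(A)=\{\xi\in S^2:\ K_{ao}(\xi)\le1\text{ for all }a\in A\}.$$
By Lemma 3(b), rays from $o$ to $\Delta(A)$ stay in the Dirichlet domain of $A$.

**Lemma 5.** $\displaystyle\quad\nu(\Delta(A))\ \ge\ \sum_{i=1}^m2Q(|x_i|).$

*Proof.* Take the functions of Lemma 4, and put $f=\sum_{x\in X}f_x$ and $\Delta=\Delta(A)$. We show that $\int f\,d\nu$ lies between the two sides.

By (2), $\int f_{x^{-1}}\,d\nu=\int(1-f_x)\,d\nu_{xo}$. Hence Lemma 3(a) gives
$$\int(f_x+f_{x^{-1}})\,d\nu=\int\big(f_x+(1-f_x)K_{xo}\big)\,d\nu\ \ge\int\min(1,K_{xo})\,d\nu=2Q(|x|).$$
Summing over $x=x_1,\dots,x_m$ gives $\int f\,d\nu\ge\sum_i2Q(|x_i|)$.

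For the upper bound, (3) gives
$$\int f\sum_{a\in A}K_{ao}\,d\nu=\int\sum_{a\in A}f(a\xi)\,d\nu(\xi)\le1.$$
So for almost every $\xi$ with $f(\xi)>0$, the positive numbers $K_{ao}(\xi)$, $a\in A$, are summable, and one of them is largest. (Compare Sullivan's description of the dissipative part of a boundary action [S].) By (1), the set where $K_{ao}$ is largest is $a\Delta$, and on this set $K_{ao}\ge K_o=1$. Using (3) again,
$$\int f\,d\nu\ \le\ \sum_{a\in A}\int_{a\Delta}f\,d\nu_{ao}=\int_\Delta\sum_{a\in A}f(a\xi)\,d\nu(\xi)\ \le\ \nu(\Delta).\qquad\blacksquare$$

Since $\nu$ is a probability measure, we obtain in particular
$$\sum_{i=1}^mQ(|x_i|)\le\frac12.\tag{4}$$
With $A=1$, this is the strong form of the $\log(2k-1)$ theorem.

## 4. Proof of Theorem 1

Assume that $\Gamma$ is $k$-free. We use a standard observation, which also underlies [GS, §2].

$(*)$ *If $A\le\Gamma$ has rank $r<k$, and $x\in\Gamma$ is such that $\langle A,x\rangle$ has rank $r+1$, then $x$ is free over $A$.*

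Indeed, $\langle A,x\rangle$ is free of rank $r+1$, so any $r+1$ elements that generate it form a basis. Apply this to $x$ together with $r$ generators of $A$.

**Step 1: choose $k$ elements greedily.** List the nontrivial elements of $\Gamma$ as $g_1,g_2,\dots$ with $|g_1|\le|g_2|\le\cdots$. Put $\Gamma_0=1$ and $\Gamma_n=\langle g_1,\dots,g_n\rangle$. The rank of $\Gamma_n$ starts at $0$ and rises by at most one at each step. It eventually exceeds $k$, because $\Gamma_n=\Gamma$ for large $n$ and $\Gamma$ is not free.

For $1\le j\le k$, let $n_j$ be the least index such that $\Gamma_{n_j}$ has rank $j$. Then $n_1<\dots<n_k$, and $\Gamma_{n_j-1}$ has rank $j-1$. Put
$$x_j=g_{n_j},\qquad A_j=\Gamma_{n_j-1},\qquad d_j=|x_j|,\qquad q_j=Q(d_j).$$
Then $0<d_1\le\dots\le d_k$, and $A_j$ contains every $g\in\Gamma$ with $|g|<d_j$.

By $(*)$, each $x_i$ is free over $A_i$. For $i\ge j$, it is therefore free over the subgroup $\langle A_j,x_j,\dots,x_{i-1}\rangle$ of $A_i$. Adjoining the $x_i$ one at a time, we see that $x_j,\dots,x_k$ are free over $A_j$. Lemma 5 and (4) give
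$$\nu(\Delta(A_j))\ge\sum_{i=j}^k2q_i,\qquad \sum_{i=1}^kq_i\le\frac12.\tag{5}$$

**Step 2: integrate.** The open Dirichlet domain
$$D=\{z\in\mathbb H^3:\operatorname{dist}(z,o)<\operatorname{dist}(z,go)\text{ for all }g\in\Gamma\setminus\{1\}\}$$
embeds in $M$. Let $\xi\in\Delta(A_j)$, and let $z$ be the point of $[o,\xi)$ at distance $r<d_j/2$ from $o$. Then $z\in D$, for two reasons.

- If $g\in A_j\setminus\{1\}$, then $\operatorname{dist}(z,go)>r$ by Lemma 3(b).
- If $g\notin A_j$, then $\operatorname{dist}(z,go)\ge|g|-r\ge d_j-r>r$.

Put $d_0=0$. We have shown that $D$ contains at least the fraction $\nu(\Delta(A_j))$ of the shell about $o$ between radii $d_{j-1}/2$ and $d_j/2$. By (5),
$$\operatorname{vol}M\ \ge\ \sum_{j=1}^k\Big(B\big(\tfrac{d_j}2\big)-B\big(\tfrac{d_{j-1}}2\big)\Big)\sum_{i=j}^k2q_i\ =\ \sum_{i=1}^k2q_i\,B\big(\tfrac{d_i}2\big).\tag{6}$$

**Step 3: use convexity.** If $q=Q(d)$, then $e^d=(1-q)/q$, and so $2qB(d/2)=\pi\varphi(q)$, where
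$$\varphi(q)=2-\frac1{1-q}+2q\log\frac q{1-q}.$$
Differentiating,
$$\varphi'(q)=\frac{1-2q}{(1-q)^2}+2\log\frac q{1-q},\qquad \varphi''(q)=\frac{2(1-2q)}{q(1-q)^3}.$$
Thus $\varphi$ is convex on $(0,\frac12]$. Since $\varphi'(\frac12)=0$, it is also decreasing there. By (5), the mean of the $q_i$ is at most $\frac1{2k}=Q(\log(2k-1))$. So (6) and Jensen's inequality give
$$\operatorname{vol}M\ \ge\ \pi\sum_{i=1}^k\varphi(q_i)\ \ge\ \pi k\,\varphi\Big(\frac1{2k}\Big)=B\big(\tfrac12\log(2k-1)\big).$$
Finally, $\log7<1.946$ and $\log9<2.198$ give $\pi(\frac{24}7-\log7)>4.65$ and $\pi(\frac{40}9-\log9)>7.05$. $\blacksquare$

## 5. Proof of Theorem 2

In this section, a *surface* is a closed, connected, orientable, embedded, $\pi_1$-injective surface in $M$ other than a sphere. Every surface has genus at least 2. We call $M$ *$(g,h)$-small* if every separating surface has genus at least $g$ and every surface has genus at least $h$. The Heegaard genus $\operatorname{Hg}M$ is at least $\dim H_1(M;\mathbb F_2)$.

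Cut $M$ along a surface $\Sigma$ and remove the characteristic submanifold. The remaining components of negative Euler characteristic form the *guts*. Let $\kappa(\Sigma)$ be minus the Euler characteristic of the guts.

We use the following published results. The numbering of [CDS] is that of its arXiv version.

- **(T1)** [CS2, Proposition 8.1]. If $k\ge3$ and $\dim H_1(M;\mathbb F_2)\ge\max(3k-4,6)$, then either $\Gamma$ is $k$-free or $M$ contains a surface of genus at most $k-1$.
- **(T2)** [CDS, Theorem 3.1]. If $\Sigma$ is a nonseparating surface of genus $g$, $M$ is $(2g-1,g)$-small, and $\operatorname{Hg}M\ge2g+2$, then $\kappa(\Sigma)\ge2g-2$.
- **(T3)** [CDS, Theorem 5.8]. Suppose that $M$ contains a separating surface of genus $g$, is $(g,\frac g2+1)$-small, and has $\operatorname{Hg}M\ge g+4$. Then some separating surface $\Sigma$ of genus $g$ has an acylindrical side or has nonempty guts on both sides. In particular, $\kappa(\Sigma)\ge\min(g-1,2)$.
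- **(T4)** [CDS, Theorem 6.5]. If $M$ contains a surface of genus 2 and $\operatorname{Hg}M\ge6$, then $\operatorname{vol}M>6.45$.
- **(T5)** [AST, Theorem 9.1]. For every surface $\Sigma$, $\operatorname{vol}M\ge v_8\,\kappa(\Sigma)$, where $v_8=3.66\ldots$ is the volume of the regular ideal octahedron.

The next deduction follows [DS1, Theorem 1.3] and [GS, §13].

**Lemma 6.** *If $k\ge4$, $\dim H_1(M;\mathbb F_2)\ge3k-4$, and $\Gamma$ is not $k$-free, then $\operatorname{vol}M>6.45$.*

*Proof.* By (T1), $M$ contains a surface, and the least genus $g$ of a surface is at most $k-1$. Hence
$$\operatorname{Hg}M\ge3k-4\ge2k\ge2g+2.$$
If $g=2$, apply (T4). Assume that $g\ge3$, and let $g'\ge g$ be the least genus of a separating surface, with $g'=\infty$ if there is none.

If $g'\ge2g-1$, then a surface of genus $g$ is nonseparating and $M$ is $(2g-1,g)$-small, so (T2) applies. If $g'\le2g-2$, then $M$ is $(g',\frac{g'}2+1)$-small and $\operatorname{Hg}M\ge g'+4$, so (T3) applies with genus $g'$.

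In both cases some surface has $\kappa(\Sigma)\ge2$. Then (T5) gives $\operatorname{vol}M\ge2v_8>6.45$. $\blacksquare$

*Proof of Theorem 2.* Suppose that $\dim H_1(M;\mathbb F_2)\ge8$. If $\Gamma$ is 4-free, then $\operatorname{vol}M>4.65$ by Theorem 1. Otherwise $\operatorname{vol}M>6.45$ by Lemma 6.

Suppose that $\dim H_1(M;\mathbb F_2)\ge11$. If $\Gamma$ is 5-free, then $\operatorname{vol}M>7.05$ by Theorem 1. Otherwise $\operatorname{vol}M>6.45$ by Lemma 6. $\blacksquare$

## 6. Supplement: the central result of Guzman and Shalen

For $y\in\mathbb H^3$, write $|g|_y=\operatorname{dist}(y,gy)$. With $g,h$ ranging over $\Gamma$, put
$$s_1(y)=\min_{g\ne1}|g|_y,\qquad s_2(y)=\min_{gh\ne hg}\max(|g|_y,|h|_y).$$
The image of $y$ in $M$ is called *$\lambda$-thick* if $s_1(y)\ge\lambda$, and *$\lambda$-semithick* if $s_2(y)\ge\lambda$.

Let $\lambda\ge\log7$, and define $\mu$ by $Q(\mu)+3Q(\lambda)=\frac12$. Theorem 6.1 of [GS] states that if $\Gamma$ is 4-free, then $M$ has a $\lambda$-semithick point or a $\mu$-thick point. Since $Q$ is strictly decreasing, the following theorem implies this, with a single point that serves for every $\lambda$.

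**Theorem 7.** *If $\Gamma$ is 4-free, then $Q(s_1(y))+3Q(s_2(y))\le\frac12$ for some $y\in\mathbb H^3$.*

The proof uses a version of the closure operation of [GS], known in free groups as dependence closure [RV]. Its last step is a homological form of the tree argument of [CS3]. It needs neither nerves nor the Kent–Louder–McReynolds theorem.

*Proof.* **Closed subgroups.** Call $E\le\Gamma$ *closed* if every $x\in\Gamma\setminus E$ is free over $E$. An intersection of closed subgroups is closed, so every subset $T\subset\Gamma$ lies in a least closed subgroup $\overline T$. We need two facts.

(i) *A nontrivial closed subgroup $E$ is its own normalizer.* Indeed, an element that normalizes $E$ is not free over $E$.

(ii) *If $T$ has at most three elements, then $\overline T$ is locally free.* To see this, let $h_1,h_2,\dots$ list every element of $\Gamma$ infinitely often, and put $C_0=\langle T\rangle$. Put $C_n=C_{n-1}$ if $h_n$ is free over $C_{n-1}$, and $C_n=\langle C_{n-1},h_n\rangle$ otherwise. By $(*)$, every $C_n$ has rank at most 3, so $C=\bigcup C_n$ is locally free. If $x$ is not free over $C$, then it is not free over $C_n$ for all large $n$, so it is eventually adjoined. Thus $C$ is closed, and $\overline T\le C$.

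**Frames.** For $i=1,2$, put $L_i(y)=\{g\ne1:|g|_y\le s_i(y)\}$. The functions $|g|_y$ and $s_i(y)$ are 2-Lipschitz in $y$, and $\Gamma$ is discrete. Hence $L_i(y')\subset L_i(y)$ for all $y'$ near $y$.

A *frame* at $y$ is a subset of $L_2(y)$ that meets $L_1(y)$ and is a basis of a free subgroup. There is always a frame of size 2. Indeed, centralizers of nontrivial elements of $\Gamma$ are cyclic, so an element of $L_1(y)$ fails to commute with some element of $L_2(y)$. These two elements generate a free group of rank 2.

If some $y$ has a frame of size at least 4, then (4), with $o=y$ and $A=1$, proves the theorem. So assume that the largest size $r(y)$ of a frame at $y$ is always 2 or 3. We derive a contradiction.

Put $E_y=\overline{L_2(y)}$, so that $E_{gy}=gE_yg^{-1}$. Let $T$ be a frame at $y$ of size $r(y)$. By maximality, no element of $L_2(y)$ is free over $\langle T\rangle$. Hence $L_2(y)\subset\overline T$, and $E_y=\overline T$. By (ii), $E_y$ is locally free.

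For $y'$ near $y$, every frame at $y'$ is a frame at $y$. Therefore $r(y')\le r(y)$, and if equality holds then $E_{y'}=E_y$. So $U=\{r=2\}$ is open, and $y\mapsto E_y$ is locally constant on each of $U$ and $Z=\{r=3\}$.

**A cover by two open sets.** For each subgroup $E$, put
$$Z_E=\{y\in Z:E_y=E\},\qquad V_E=\{y\in\mathbb H^3:\operatorname{dist}(y,Z_E)<\operatorname{dist}(y,Z\setminus Z_E)\},$$
where the distance to the empty set is $\infty$. The sets $V_E$ are open and pairwise disjoint, and $Z_E\subset V_E$. Let $V$ be their union. Then $U$ and $V$ are $\Gamma$-invariant open sets that cover $\mathbb H^3$.

The group $E_y$ is constant on each component of $U$, and each component of $V$ lies in a single $V_E$. So the stabilizer of any such component normalizes some $E_y$. By (i) it lies in $E_y$, and so it is locally free. It follows that stabilizers of components of $U\cap V$ are locally free as well.

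Since $\mathbb H^3$ is contractible, the Mayer–Vietoris sequence gives an exact sequence of $\Gamma$-modules
$$0\to H_0(U\cap V)\to H_0(U)\oplus H_0(V)\to\mathbb Z\to0 .$$
The first two terms are permutation modules with locally free stabilizers. Locally free groups have no homology in degrees at least 2. By Shapiro's lemma, neither does $\Gamma$ with coefficients in these two modules. The long exact sequence then gives $H_3(\Gamma;\mathbb Z)=0$. This contradicts $H_3(\Gamma;\mathbb Z)=H_3(M;\mathbb Z)=\mathbb Z$. $\blacksquare$
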